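\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cantor}{2^\omega}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\res}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Extensions of hereditary weak $P$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  This paper concerns the Borel ideals which have no
  restriction Kat\v etov above $\Fin\times\Fin$, known as
  hereditary weak $P$-ideals. Kwela asked whether each of
  them is contained in a $\bPi^0_4$ ideal. This is the local
  form of an earlier question of Meza-Alc\'antara and
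  Hru\v s\'ak. We show that the answer is negative, and that
  it stays negative if $\bPi^0_4$ is replaced by any other
  Borel class. As a corollary, Hru\v s\'ak's Category
  Dichotomy has no analogue for $\Fin\times\Fin$. We also
  find a coanalytic hereditary weak $P$-ideal which is
  contained in no analytic ideal. The examples come from the
  topological representations of Kwela and Sabok, with a
  $\sigma$-compact family of basic sets in place of a
  countable one.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that a Borel ideal can
be combinatorially very regular and still have only
complicated extensions. By an \textit{ideal} on a countably
infinite set $S$ we mean a family of subsets of $S$ which
contains the finite sets, does not contain $S$, and is closed
under subsets and finite unions. The subsets of $S$ outside
an ideal $J$ are called \textit{$J$-positive}, and the
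\textit{restrictions} of $J$ are the ideals $J\cap P(b)$ for
$J$-positive $b$. Topological notions in $P(S)$ refer to the
product topology of $2^S$. An ideal $J$ on $S$ is
\textit{Kat\v etov below} an ideal $I$ on $S'$, written
$J\leq_K I$, if there is $f:S'\rightarrow S$ such that
$f^{-1}(a)\in I$ for all $a\in J$.

An ideal $J$ is a \textit{weak $P$-ideal} if for every
sequence of sets $c_n\in J$ some $J$-positive set has finite
intersection with each $c_n$. Equivalently, $J$ is not
Kat\v etov above the ideal $\Fin\times\Fin$ of those subsets
of $\omega\times\omega$ which have only finitely many
infinite vertical sections. For Borel ideals this property
has a descriptive meaning, found by Laczkovich and Rec\l aw
\cite{lr} and by Debs and Saint Raymond \cite{dsr}. It holds
exactly when $J$ can be separated from its dual filter by a
$\bSigma^0_2$ set, and also exactly when pointwise $J$-limits
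of continuous real functions on Polish spaces are of Baire
class one.

It follows from \cite[Theorem 9.1]{dsr} that every $\bPi^0_4$
ideal is a weak $P$-ideal, and hence so are all its
subideals. Meza-Alc\'antara \cite{meza} and Hru\v s\'ak
\cite[Question 5.18]{hrusak}, \cite[Question
5.10]{hrusak.katetov} asked whether, conversely, every Borel
weak $P$-ideal extends to a $\bPi^0_3$ ideal. Kwela
\cite{kwela} found a counterexample, based on the fact that
the complexity of an ideal passes to its restrictions while
the weak $P$-property need not. Call $J$ a \textit{hereditary
  weak $P$-ideal} (or a \textit{$P^-$-ideal}) if all its
restrictions are weak $P$-ideals. This says that every
function from a $J$-positive set to $\omega$ is constant or
finite-to-one on a $J$-positive subset. All $\bPi^0_4$ ideals
have this property, and Kwela \cite[Problem 7.2]{kwela} asked
whether every Borel hereditary weak $P$-ideal extends to a
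$\bPi^0_4$ ideal.

The answer is positive for two important subclasses. If $J$
is a Borel \textit{$P^+$-ideal}, i.e. decreasing sequences of
positive sets have positive pseudointersections, then $J$
extends to a $\bSigma^0_2$ ideal \cite[Theorem
3.2.7]{meza}. The other subclass consists of the
\textit{weakly selective} ideals, defined as above with
one-to-one in place of finite-to-one. Given a coanalytic
weakly selective ideal $J$, Kwela and Sabok \cite[proof of
Theorem 1.6]{ks} construct a countable family $\mathcal X$ of
positive sets, which plays the role of a basis of a topology,
such that $J$ is contained in the ideal of nowhere dense sets
\begin{equation}\label{nwd}
  \{a:\forall x\in\mathcal X\ \exists y\in\mathcal X\quad
  y\subseteq x\ \wedge\ a\cap y=\emptyset\}.
\end{equation}
This ideal has a topological representation and is
$\bPi^0_3$.

Our main result solves Kwela's problem in the negative, and
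shows that no other Borel class would do.

\begin{theorem}\label{main}
  For every countable ordinal $\xi\geq1$ there is a Borel
  hereditary weak $P$-ideal which is not contained in any
  $\bPi^0_\xi$ ideal.
\end{theorem}

The Category Dichotomy of Hru\v s\'ak \cite{hrusak.katetov}
says that every weakly selective Borel ideal is Kat\v etov
below the ideal of nowhere dense subsets of the
rationals. Theorem \ref{main} rules out any such dichotomy
for hereditary weak $P$-ideals.

\begin{corollary}
  For every Borel ideal $I$ there is a Borel ideal $J$ such
  that $J\not\leq_K I$ and no restriction of $J$ is
  Kat\v etov above $\Fin\times\Fin$.
\end{corollary}

\begin{proof}
  Choose $\xi$ so that $I$ is $\bPi^0_\xi$ and take $J$ from
  Theorem \ref{main}. If $f$ witnessed $J\leq_K I$, then
  $\{a:f^{-1}(a)\in I\}$ would be an ideal containing $J$. It
  would be $\bPi^0_\xi$, as a continuous preimage of $I$.
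\end{proof}

The ideal in Theorem \ref{main} has to depend on $\xi$, since
it is Borel itself. Among coanalytic ideals, which are the
setting of the Kwela--Sabok theorem, one example is enough.

\begin{theorem}\label{coanalytic}
  There is a coanalytic hereditary weak $P$-ideal which is
  not contained in any analytic ideal.
\end{theorem}

Both proofs start from the representation \eqref{nwd}. We let
$\mathcal X$ be $\sigma$-compact instead of countable, and we
ignore finite sets. With a countable basis one builds a dense
set by choosing one point at a time, which gives weak
selectivity. With a $\sigma$-compact basis one chooses
finitely many points at a time, which gives the hereditary
weak $P$-property. However, the quantifiers in \eqref{nwd}
now range over reals, and the bound on the complexity is
lost.

Two other ingredients have been used before. The compactness
argument just described is the one behind countable fan
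tightness of function spaces over $\sigma$-compact spaces
(see Arhangel'ski\u\i\ \cite{arh}). The device of reserving a
separate part of an ideal for each of continuum many codes,
and defeating each code there in a Borel way, appears in the
work of Greb\'\i k and Hru\v s\'ak \cite{gh}.

\bigskip

Theorem \ref{coanalytic} is proved in Section
\ref{sec:orders}. In Section \ref{sec:borel} we show how to
pass from that example to Borel ideals, and in Section
\ref{sec:complex} we deduce Theorem \ref{main}.

\section{Nowhere dense sets of finite linear
  orders}\label{sec:orders}

Given a family $\mathcal X$ of subsets of a countable set
$S$, we say that $a\subseteq S$ is \textit{$\mathcal
  X$-dense} if $a\cap x$ is infinite for every $x\in\mathcal
X$. The next lemma is the source of the weak $P$-property in
all our examples.

\begin{lemma}\label{compact}
  Suppose that $\mathcal X\subseteq P(S)$ is $\sigma$-compact
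  and that the sets $a_0\supseteq a_1\supseteq\ldots$ are
  $\mathcal X$-dense. Then there is an $\mathcal X$-dense set
  $b\subseteq a_0$ such that $b\setminus a_n$ is finite for
  every $n$.
\end{lemma}

\begin{proof}
  Write $\mathcal X$ as an increasing union of compact sets
  $\mathcal X_n$. The open sets $\{x:t\subseteq x\}$, where
  $t$ is an $n$-element subset of $a_n$, cover $\mathcal
  X_n$. A finite subcover gives a finite set $t_n\subseteq
  a_n$ with $|t_n\cap x|\geq n$ for all $x\in\mathcal
  X_n$. Put $b=\bigcup_n t_n$.
\end{proof}

Let $E_k$ be the finite set of all linear orders on $2^k$,
the set of binary sequences of length $k$. Let $E$ be the
disjoint union of the sets $E_k$, and for $g\subseteq\omega$
write $E(g)=\bigcup_{k\in g}E_k$. We write $<_e$ for the
strict order given by $e\in E$.

Let $\bar u=(u_0,\ldots,u_{l-1})$ be a finite sequence of
distinct points of $\cantor$. The \textit{cell} $[\bar u]$ is
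the set of all $e\in E_k$, for $k\in\omega$, such that
$u_0\res k,\ldots,u_{l-1}\res k$ are distinct and are the
first $l$ elements of $e$, in this order. Below, $\bar u$ and
$\bar u'$ always denote finite sequences of distinct
points. Note that
\begin{itemize}
\item each cell meets $E_k$ for all but finitely many $k$,
\item if $\bar u'$ extends $\bar u$, then $[\bar
  u']\subseteq[\bar u]$,
\item the sequences $\bar u$ of length $l$ form an open,
  hence $\sigma$-compact, subset of $(\cantor)^l$, and the
  map $\bar u\mapsto[\bar u]$ is continuous on it.
\end{itemize}
Let $N$ be the family of all $s\subseteq E$ such that every
$\bar u$ has an extension $\bar u'$ with $s\cap[\bar u']$
finite.

\begin{lemma}\label{N}
  $N$ is a coanalytic hereditary weak $P$-ideal.
\end{lemma}

\begin{proof}
  Clearly, $N$ contains the finite sets and is closed under
  subsets. Extending twice, we see that it is closed under
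  finite unions, and $E\notin N$ because cells are
  infinite. The set of pairs $(s,\bar u)$ such that
  $s\cap[\bar u']$ is finite for some extension $\bar u'$ of
  $\bar u$ is a projection of a $\sigma$-compact set. So it
  is Borel, and $N$ is coanalytic.

  Let $s\notin N$ and $c_n\in N$ for $n\in\omega$. There is
  $\bar u$ such that $s$ is $\mathcal X$-dense for the
  $\sigma$-compact family $\mathcal X=\{[\bar u']:\bar
  u'\mbox{ extends }\bar u\}$. Every member of $\mathcal X$
  contains a member of $\mathcal X$ which has finite
  intersection with $c_0\cup\ldots\cup c_n$. Hence the sets
  $s\setminus(c_0\cup\ldots\cup c_n)$ are $\mathcal
  X$-dense. Lemma \ref{compact} gives an $\mathcal X$-dense,
  and thus $N$-positive, subset of $s$ which has finite
  intersection with each $c_n$.
\end{proof}

Let $\WF$ be the family of those $T\subseteq2^{<\omega}$
which contain only finitely many initial segments of each
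$w\in\cantor$. This set is $\bPi^1_1$-complete. Indeed, a
tree on $\omega$ is well-founded if and only if its image
under the map $(n_0,\ldots,n_j)\mapsto0^{n_0}1\ldots0^{n_j}1$
belongs to $\WF$. The following proposition shows that any
analytic ideal containing $N$ would recognize $\WF$.

\begin{proposition}\label{key}
  There are a Polish space $Y$ and a continuous map
  $\varphi:Y\times P(2^{<\omega})\rightarrow P(E)$ such that
  \begin{itemize}
  \item[(a)] if $T\in\WF$, then $\varphi(y,T)\in N$ for every
    $y\in Y$,
  \item[(b)] if $T\notin\WF$ and $I$ is any analytic ideal on
    $E$, then the set $\{y\in Y:\varphi(y,T)\notin I\}$ is
    nonmeager.
  \end{itemize}
\end{proposition}

\begin{proof}
  Let $Y=\cantor\times\cantor\times[\omega]^\omega$. Given
  $y=(r,v,x)\in Y$, let $x_0<x_1<\ldots$ enumerate $x$. For
  $w\in\cantor$ define $h_y(w)\in\cantor$ by
  $$h_y(w)(x_j)=r(x_j)+w(j)\ \mbox{ for }j\in\omega,\qquad
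  h_y(w)(i)=r(i)\ \mbox{ for }i\notin x,$$ where addition is
  modulo $2$. An order $e\in E_k$ belongs to $\varphi(y,T)$
  if and only if there is $w\in\cantor$ such that
  \begin{equation}\label{phi}
    w\res|x\cap k|\in T\quad\mbox{and}\quad
    h_y(w)\res k<_e v\res k.
  \end{equation}
  This depends only on $r\res k$, $v\res k$, $x\cap k$ and
  $T\cap2^{\leq k}$, so $\varphi$ is continuous.

  (a) Fix $T\in\WF$ and $y=(r,v,x)$. Every sequence has an
  extension in which $v$ occurs, so it is enough to show that
  $\varphi(y,T)\cap[\bar u]$ is finite whenever $v$ occurs in
  $\bar u=(u_0,\ldots,u_{l-1})$. For $i<l$ define
  $w_i\in\cantor$ by $w_i(j)=u_i(x_j)+r(x_j)$.

  Suppose that $e\in E_k\cap[\bar u]$ and $w$ satisfies
  \eqref{phi}. All predecessors of $v\res k$ in $e$ are among
  the sequences $u_i\res k$, so $h_y(w)\res k=u_i\res k$ for
  some $i<l$. Comparing the digits at the positions in $x\cap
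  k$, we get $$w_i\res|x\cap k|=w\res|x\cap k|\in T.$$ Each
  $w_i$ has only finitely many initial segments in $T$, and
  $|x\cap k|$ tends to infinity with $k$. Hence there are
  only finitely many possible $k$, and so finitely many
  possible $e$.

  (b) Fix $w\in\cantor$ such that $M=\{m:w\res m\in T\}$ is
  infinite. For $u,v\in\cantor$ and $x\in[\omega]^\omega$
  write
  $$A(u,v)=\bigcup_k\{e\in E_k:u\res k<_e v\res k\},\qquad
  g(x)=\{k:|x\cap k|\in M\}.$$ By \eqref{phi}, for
  $y=(r,v,x)$ we have
  $$A(h_y(w),v)\cap E(g(x))\subseteq\varphi(y,T).$$ The map
  $y=(r,v,x)\mapsto(h_y(w),v,x)$ is a continuous involution
  of $Y$, hence a homeomorphism. Thus it is enough to show
  that the coanalytic set
  $$R=\{(u,v,x)\in Y:A(u,v)\cap E(g(x))\notin I\}$$ is
  nonmeager.

  If $u\neq v$, then $A(u,v)\cup A(v,u)$ is cofinite in $E$,
  so one of these two sets is $I$-positive. Therefore the set
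  $Q=\{(u,v):A(u,v)\notin I\}$ and its reflection in the
  diagonal together cover the complement of the diagonal. It
  follows that $Q$ is nonmeager.

  Fix $(u,v)\in Q$. The family $I'=\{g\subseteq\omega:
  A(u,v)\cap E(g)\in I\}$ is an analytic ideal on $\omega$,
  so it has the Baire property. By the
  Jalali-Naini--Talagrand theorem \cite[Theorem 4.1.2]{bj},
  there is a partition of $\omega$ into finite intervals
  $P_n$ such that no set in $I'$ contains infinitely many of
  them. For each $j$, the set of those $x$ for which $g(x)$
  contains some $P_n$ with $n>j$ is open. It is also
  dense. Indeed, given a finite initial part of $x$, we first
  add elements until their number belongs to $M$, and then
  leave a gap long enough to contain such an interval. So
  $g(x)\notin I'$, i.e. $(u,v,x)\in R$, for comeager many
  $x$. By the Kuratowski--Ulam theorem \cite[Theorem
  8.41]{kechris}, $R$ is nonmeager.
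\end{proof}

\begin{proof}[Proof of Theorem \ref{coanalytic}]
  In view of Lemma \ref{N}, it remains to show that $N$ is
  not contained in an analytic ideal $I$. If it were, then
  Proposition \ref{key} would give
  $$T\in\WF\quad\mbox{if and only if}\quad
  \{y\in Y:\varphi(y,T)\in I\}\mbox{ is comeager}.$$ By
  Novikov's theorem \cite[Theorem 29.22]{kechris}, the points
  at which an analytic set has a comeager section form an
  analytic set. So $\WF$ would be analytic, which is
  impossible for a $\bPi^1_1$-complete set.
\end{proof}

\section{Borel ideals from independent
  copies}\label{sec:borel}

To get a Borel ideal, we take continuum many independent
copies of $E$ and use only one member of $N$ in each of
them. The copies are indexed by $Z=\cantor\times\cantor$. For
$z=(p,q)\in Z$ write $z\res k=(p\res k,q\res k)$.

Let $D_k$ be the finite set of all functions from
$2^k\times2^k$ to $E_k$ and let $D=\bigcup_k D_k$. For $z\in
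Z$ define $\pi_z:D\rightarrow E$ by
$$\pi_z(d)=d(z\res k)\quad\mbox{for }d\in D_k.$$ This is a
variant of the usual construction of a countable dense set in
a product of continuum many separable spaces. Each $\pi_z$ is
finite-to-one, and for each $d\in D$ the map
$z\mapsto\pi_z(d)$ is locally constant.

\begin{proposition}\label{borel}
  Let $z\mapsto s_z$ be a Borel map from $Z$ to $P(E)$ with
  all values in $N$. Then there is a Borel hereditary weak
  $P$-ideal $J$ on $D$ such that $\pi_z^{-1}(s_z)\in J$ for
  every $z\in Z$.
\end{proposition}

\begin{proof}
  A \textit{box} with \textit{support} $G$, where $G\subseteq
  Z$ is finite, is a set of the form
  $$B=\bigcap_{z\in G}\pi_z^{-1}([\bar u_z]).$$ The box with
  empty support is $D$. Every box is infinite: for all large
  $k$ the pairs $z\res k$ for $z\in G$ are distinct and each
  $[\bar u_z]$ meets $E_k$, so $B$ meets $D_k$. The
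  intersection of two boxes with disjoint supports is a box,
  supported by the union of the supports.

  The \textit{parameters} of a box are an enumeration of $G$
  together with the sequences $\bar u_z$. Once the size of
  $G$ and the lengths of the sequences are fixed, the
  parameters range over an open subset of a compact
  metrizable space, and the box depends on them
  continuously. For a finite $F\subseteq Z$ let $\mathcal
  X_F$ be the family of boxes with support disjoint from
  $F$. Disjointness from $F$ is an open condition on the
  parameters, so $\mathcal X_F$ is $\sigma$-compact.

  Write $s(F)=\bigcup_{z\in F}\pi_z^{-1}(s_z)$. We say that
  $a\subseteq D$ is \textit{$F$-large} if $a\setminus s(F)$
  is $\mathcal X_F$-dense. Supersets and finite modifications
  of $F$-large sets are $F$-large. Define
  $$J=\{a\subseteq D: a\mbox{ is not $F$-large for any finite }
  F\subseteq Z\}.$$

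  \begin{claim}\label{remove}
    If $a$ is $F$-large and $c\in J$, then $a\setminus c$ is
    $F$-large.
  \end{claim}

  \begin{proof}
    Let $B$ be a box with support $G$ disjoint from $F$ and
    put $b=(a\setminus s(F))\cap B$. We need to show that
    $b\setminus c$ is infinite. Since $c\in J$, this will
    follow once we know that $b$ is $(F\cup G)$-large.

    For each $z\in G$, extend the sequence $\bar u_z$ in the
    definition of $B$ so that its cell has finite
    intersection with $s_z$. This gives a box $B'\subseteq B$
    with support $G$. The maps $\pi_z$ are finite-to-one, so
    $B'\cap s(G)$ is finite. If $B''\in\mathcal X_{F\cup G}$,
    then $B'\cap B''\in\mathcal X_F$, and hence $(a\setminus
    s(F))\cap B'\cap B''$ is infinite. All but finitely many
    elements of this set belong to $(b\setminus s(F\cup
    G))\cap B''$, as required.
  \end{proof}

  \begin{claim}
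    $J$ is a hereditary weak $P$-ideal and it contains
    $\pi_z^{-1}(s_z)$ for every $z\in Z$.
  \end{claim}

  \begin{proof}
    The family $J$ contains the finite sets and is closed
    under subsets, and $D\notin J$ since $D$ is
    $\emptyset$-large. If $c\in J$ and $c\cup c'$ is
    $F$-large, then $c'$ is $F$-large by Claim
    \ref{remove}. Thus $J$ is an ideal.

    Let $a$ be $F$-large and let $c_n\in J$ for
    $n\in\omega$. By Claim \ref{remove}, the sets
    $a\setminus(s(F)\cup c_0\cup\ldots\cup c_n)$ are
    $\mathcal X_F$-dense. Lemma \ref{compact} gives an
    $\mathcal X_F$-dense set $b\subseteq a\setminus s(F)$
    which has finite intersection with each $c_n$. This $b$
    is $F$-large, hence $J$-positive.

    Finally, let $a=\pi_z^{-1}(s_z)$ and let $F\subseteq Z$
    be finite. If $z\in F$, then $a\setminus s(F)$ is
    empty. If $z\notin F$, pick $\bar u$ with $s_z\cap[\bar
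    u]$ finite. Then $\pi_z^{-1}([\bar u])$ belongs to
    $\mathcal X_F$ and has finite intersection with $a$. In
    either case $a$ is not $F$-large.
  \end{proof}

  It remains to see that $J$ is Borel. The difficulty is the
  quantifier over $F$, and the next claim takes care of
  it. Call $F$ \textit{minimal for $a$} if $a$ is $F$-large
  but is not $F'$-large for any proper subset $F'$ of $F$.

  \begin{claim}\label{minimal}
    For each $a\subseteq D$, only countably many sets are
    minimal for $a$.
  \end{claim}

  \begin{proof}
    Otherwise, the $\Delta$-system lemma gives distinct sets
    $F_n$, $n\in\omega$, minimal for $a$, and a set $F$ such
    that $F_n\cap F_m=F$ whenever $n\neq m$. Let $B$ be a box
    with support disjoint from $F$. The support is finite and
    the sets $F_n\setminus F$ are pairwise disjoint, so
    $B\in\mathcal X_{F_n}$ for some $n$. Then $(a\setminus
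    s(F_n))\cap B$ is infinite, and so is the larger set
    $(a\setminus s(F))\cap B$. Thus $a$ is $F$-large. By
    minimality, $F_n=F$ for all $n$, a contradiction.
  \end{proof}

  Fix $n\in\omega$, and for $\bar z\in Z^n$ let $F(\bar z)$
  be the set of terms of $\bar z$. Consider the triples which
  consist of a set $a\subseteq D$, a sequence $\bar z\in Z^n$
  and parameters of a box $B$, such that the support of $B$
  is disjoint from $F(\bar z)$ and $a\cap B$ is finite. They
  form a $\sigma$-compact set. Projecting it and taking the
  complement, we see that
  $$\{(a,\bar z):a\mbox{ is $\mathcal X_{F(\bar z)}$-dense}\}$$
  is $\bPi^0_2$. The map $(a,\bar z)\mapsto a\setminus
  s(F(\bar z))$ is Borel, since $z\mapsto s_z$ is
  Borel. Hence the set of pairs $(a,\bar z)$ such that $a$ is
  $F(\bar z)$-large is Borel.

  This holds for every $n$, and $\bar z$ has finitely many
  subsequences, so the sets
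  $$L_n=\{(a,\bar z)\in P(D)\times Z^n:
  F(\bar z)\mbox{ is minimal for }a\}$$ are Borel as well. By
  Claim \ref{minimal}, the section of $L_n$ at each $a$ is
  countable. By the Lusin--Novikov theorem \cite[Theorem
  18.10]{kechris}, the projection of $L_n$ to $P(D)$ is
  Borel. The union of these projections is the complement of
  $J$, so $J$ is Borel.
\end{proof}

\section{Descriptive complexity of the
  extensions}\label{sec:complex}

We will use two classical facts about a set $W\subseteq
Z\times Y$, where $Y$ is Polish, and the set $Z_0$ of those
$z$ for which the section $W_z$ is nonmeager. If $W$ is
$\bSigma^0_\xi$, then so is $Z_0$, by a theorem of Montgomery
\cite[22.22]{kechris}. If $W$ is Borel, then there is a Borel
map $z\mapsto y_z$ on $Z_0$ with $y_z\in W_z$, by the
uniformization theorem for sets with large sections
\cite[Theorem 18.6]{kechris}.

\begin{proof}[Proof of Theorem \ref{main}]
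  Let $U\subseteq\cantor\times P(D)$ be a universal
  $\bPi^0_\xi$ set. Fix a Borel set $C\subseteq\cantor$ which
  is not $\bPi^0_\xi$. Since $\WF$ is $\bPi^1_1$-complete,
  there is a continuous map $q\mapsto T_q$ from $\cantor$ to
  $P(2^{<\omega})$ such that $q\in C$ if and only if
  $T_q\in\WF$. Take $Y$ and $\varphi$ from Proposition
  \ref{key}.

  For $z=(p,q)\in Z$ and $y\in Y$ put
  $$a(z,y)=\pi_z^{-1}(\varphi(y,T_q)).$$ This defines a
  continuous map from $Z\times Y$ to $P(D)$, because
  $z\mapsto\pi_z(d)$ is locally constant for each $d$. Hence
  the set
  $$W=\{(z,y)\in Z\times Y:z=(p,q)\mbox{ and }
  a(z,y)\notin U_p\}$$ is $\bSigma^0_\xi$. Let $Z_0$ and
  $z\mapsto y_z$ be as above. For $z=(p,q)$ define
  $$s_z=\begin{cases}
    \varphi(y_z,T_q)&\mbox{if }z\in Z_0\mbox{ and }q\in C,\\
    \emptyset&\mbox{otherwise.}
  \end{cases}$$
  The map $z\mapsto s_z$ is Borel, and its values belong to
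  $N$ by Proposition \ref{key}(a). Let $J$ be the Borel
  hereditary weak $P$-ideal given by Proposition \ref{borel}.

  Suppose that $J$ is contained in a $\bPi^0_\xi$ ideal $I$,
  and pick $p\in\cantor$ with $I=U_p$. We claim that for
  every $q\in\cantor$
  \begin{equation}\label{reduction}
    (p,q)\in Z_0\quad\mbox{if and only if}\quad q\notin C.
  \end{equation}
  Write $z=(p,q)$.

  \textbf{Case 1}. Suppose that $q\in C$. If $z\in Z_0$, then
  $a(z,y_z)=\pi_z^{-1}(s_z)$ belongs to $J$, and so to
  $U_p$. This is impossible, since $y_z\in W_z$. Thus
  $z\notin Z_0$.

  \textbf{Case 2}. Suppose that $q\notin C$, so that
  $T_q\notin\WF$. The family $$I_z=\{s\subseteq
  E:\pi_z^{-1}(s)\in I\}$$ is a Borel ideal on $E$. It
  contains the finite sets because $\pi_z$ is finite-to-one,
  and it does not contain $E$ because $D\notin I$. By
  Proposition \ref{key}(b), the set
  $W_z=\{y:\varphi(y,T_q)\notin I_z\}$ is nonmeager. Thus
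  $z\in Z_0$.

  Since $Z_0$ is $\bSigma^0_\xi$, \eqref{reduction} implies
  that $C$ is $\bPi^0_\xi$. This contradicts the choice of
  $C$, so no $\bPi^0_\xi$ ideal contains $J$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arh} A.~V. Arhangel'ski\u\i, \textit{Hurewicz
    spaces, analytic sets and fan tightness of function
    spaces}, Soviet Math. Dokl. 33 (1986), 396--399.

\bibitem{bj} T.~Bartoszy\'nski and H.~Judah, \textit{Set
    Theory: On the Structure of the Real Line}, A K Peters,
  1995.

\bibitem{dsr} G.~Debs and J.~Saint Raymond, \textit{Filter
    descriptive classes of Borel functions}, Fund. Math. 204
  (2009), 189--213.

\bibitem{gh} J.~Greb\'\i k and M.~Hru\v s\'ak, \textit{No
    minimal tall Borel ideal in the Kat\v etov order},
  Fund. Math. 248 (2020), 135--145.

\bibitem{hrusak} M.~Hru\v s\'ak, \textit{Combinatorics of
    filters and ideals}, in: Set Theory and Its Applications,
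  Contemp. Math. 533, Amer. Math. Soc., 2011, 29--69.

\bibitem{hrusak.katetov} M.~Hru\v s\'ak, \textit{Kat\v etov
    order on Borel ideals}, Arch. Math. Logic 56 (2017),
  831--847.

\bibitem{kechris} A.~S. Kechris, \textit{Classical
    Descriptive Set Theory}, Graduate Texts in Mathematics
  156, Springer, 1995.

\bibitem{kwela} A.~Kwela, \textit{Unboring ideals},
  Fund.\ Math. 261 (2023), 235--272; arXiv:2103.17166.

\bibitem{ks} A.~Kwela and M.~Sabok, \textit{Topological
    representations}, J. Math. Anal. Appl. 422 (2015),
  1434--1446.

\bibitem{lr} M.~Laczkovich and I.~Rec\l aw, \textit{Ideal
    limits of sequences of continuous functions},
  Fund. Math. 203 (2009), 39--46.

\bibitem{meza} D.~Meza-Alc\'antara, \textit{Ideals and
    filters on countable sets}, Ph.D. thesis, Universidad
  Nacional Aut\'onoma de M\'exico, 2009.

\end{thebibliography}

\end{document}
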